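# A short proof of the all-genus LG/CY correspondence for the Fermat cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shen and Zhou proved that a Cayley transformation takes the Gromov–Witten theory of an elliptic curve to the FJRW theory of $(x_1^3+x_2^3+x_3^3,\mu_3)$. Their proof rests on the Belorousski–Pandharipande relation and on a genus-one invariant computed in a separate paper. We replace the relation by the observation that among three points in an orbit of an involution, two coincide. We obtain the invariant in one line from the vanishing of the square of Witten's class on boundary divisors.

## 1. The theorem

Let $\mathcal E$ be the Fermat cubic curve. The space $V=H^*(\mathcal E,\mathbb C)$ has a basis $1,e_1,e_2,p$ of degrees $0,1,1,2$, with pairing $\eta(1,p)=\eta(e_1,e_2)=1$.

The FJRW state space of $(x_1^3+x_2^3+x_3^3,\mu_3)$ is spanned by the unit, an element $\phi$ of degree 2 with $\eta(1,\phi)=1$, and a two-dimensional odd sector of degree 1 [FJR]. Let $\Psi$ send $1\mapsto1$ and $p\mapsto\phi$, and send $e_1,e_2$ to a symplectic basis of the odd sector. It preserves degree, parity and pairing. We use it to identify the two spaces.

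Let $\Lambda^{GW}$ and $\Lambda^{LG}$ be the Gromov–Witten and FJRW classes on $\overline{\mathcal M}_{g,n}$. For $\alpha=(\alpha_1,\dots,\alpha_n)$ put
$$\Omega^{GW}_{g,n}(\alpha)=\sum_{d\ge0}q^d\Lambda^{GW}_{g,n,d}(\alpha),\qquad
\Omega^{LG}_{g,n}(\alpha)=\sum_{k\ge0}\frac{s^k}{k!}\,\pi_{k*}\Lambda^{LG}_{g,n+k}(\alpha,\phi,\dots,\phi),$$
where $\pi_k$ forgets the last $k$ markings. A prime denotes $q\,d/dq$ on series in $q=e^{2\pi i\tau}$, and $d/ds$ on series in $s$.

Let $\zeta=e^{2\pi i/3}$ and $\tau_*=-\frac{i}{\sqrt3}\zeta=\frac1{1-\zeta}$. For a constant $c\ne0$ put
$$s=2\pi i\,c\,(\tau_*-\bar\tau_*)\frac{\tau-\tau_*}{\tau-\bar\tau_*},\qquad
u=\frac1c\Big(\frac{\tau-\bar\tau_*}{\tau_*-\bar\tau_*}\Big)^2,\qquad
v=\frac1{2\pi i(\tau-\bar\tau_*)}.$$
The *holomorphic Cayley transformation* [SZ] is the ring homomorphism $\mathscr C:\mathbb C[E_2,E_4,E_6]\to\mathbb C[[s]]$ given by
$$\mathscr C(E_2)=u(E_2+12v),\qquad \mathscr C(E_4)=u^2E_4,\qquad \mathscr C(E_6)=u^3E_6 .$$
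In words, one takes the modular completion, multiplies by the automorphy factor, and sets $\bar\tau=\bar\tau_*$. We take $c^3=-E_6(\tau_*)/8$, which is nonzero (see §5). This gives the expansion $\mathscr C(E_2)=-s^2/9-s^5/1215-\cdots$ used in [LSZ].

**Theorem.** *For all stable $(g,n)$, all $\alpha\in V^n$ and every tautological class $\gamma$ on $\overline{\mathcal M}_{g,n}$, the series $\int\gamma\,\Omega^{GW}_{g,n}(\alpha)$ is quasi-modular, and*
$$\mathscr C\Big(\int\gamma\,\Omega^{GW}_{g,n}(\alpha)\Big)=\int\gamma\,\Omega^{LG}_{g,n}(\alpha).$$

The case $\gamma=\prod\psi_i^{\ell_i}$ is the main theorem of Li, Shen and Zhou [LSZ, Theorem 1]. Like them, we use the sign convention of [CLL] for the virtual class. With the sign of [FJR], the number in Proposition 5 changes sign, and the same proof works with $-c$ in place of $c$.

### Previous work and what is new

To my knowledge, the only previous proof is that of [LSZ], completed in [LLSZ]. It expresses every invariant through one genus-one series $f$, finds a third-order differential equation for $f$, and computes the initial values. We keep this plan and replace its two hard steps.

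1. **The differential equation (§3).** In [LSZ] it comes from the Belorousski–Pandharipande relation [BP], by evaluating some twenty strata with their exact coefficients. We intersect two divisors defined by a $2\times2$ determinant and work modulo total derivatives. We only need to see that one coefficient is positive.

2. **The initial value (§4).** In [LSZ] a formula for Witten's class is derived from an explicit analysis of a cosection-localized cone. In [LLSZ] this formula is cubed term by term, using tables of intersection numbers; a second computation there uses Mixed-Spin-P localization. We deduce the formula from standard properties of Witten's class and never expand the cube. The only nontrivial integral we use is $\int_{\overline{\mathcal M}_{1,1}}\lambda=1/24$.

The reconstruction in §2 follows [LSZ]. It needs only a weak form of the vanishing theorem of Ionel and Faber–Pandharipande [Io, FP], which we prove in the appendix. No result of [LSZ], [LLSZ], [BP], [Io] or [FP] is assumed. We use the axioms of the two theories and of Witten's class, Chiodo's Riemann–Roch formula, and standard facts on modular forms and on $\overline{\mathcal M}_{g,n}$.

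## 2. Reconstruction from genus one

In §§2–3, $\Omega$ denotes either theory, and insertions are basis vectors. Both theories are cohomological field theories with flat unit. That is:

- they are graded-symmetric;
- they split under the gluing maps, with $\eta^{-1}$ inserted at the node;
- $\Omega_{g,n+1}(\alpha,1)=\pi^*\Omega_{g,n}(\alpha)$ and $\Omega_{0,3}(a,b,1)=\eta(a,b)$.

They also share the following two properties.

- **(A)** The class $\Omega_{g,n}(\alpha)$ has real cohomological degree $2g-2+\sum|\alpha_i|$.
- **(B)** $\pi_*\Omega_{g,n+1}(\alpha,p)=\Omega_{g,n}(\alpha)'$.

Property (A) is the dimension axiom. Property (B) is the divisor axiom for $\Omega^{GW}$, and holds by definition for $\Omega^{LG}$.

Put $f=\int\Omega_{1,1}(p)$. For $\mathcal E$, constant maps contribute $-1/24$, and pointed covers of degree $d$ correspond to sublattices of index $d$. Hence
$$f_{GW}=-\tfrac1{24}+\sum_{d\ge1}\sigma_1(d)q^d=-E_2/24 .$$

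**Lemma 1.** *The class $\Omega_{0,n}(\alpha)$ vanishes unless $\sum|\alpha_i|=2$. In particular it vanishes if two insertions equal $p$, and $\Omega_{0,3}$ is determined by $\eta$.*

*Proof.* We first show that $\int\Omega_{0,n}(\alpha)=0$ for $n\ge4$. If some $\alpha_i=1$, the class is pulled back from a space of smaller dimension. Otherwise (A) requires exactly four odd insertions. Two of them coincide, so the integral vanishes by graded symmetry.

By splitting, $\Omega_{0,n}(\alpha)$ therefore integrates to zero on every stratum of positive dimension. The strata span the homology of $\overline{\mathcal M}_{0,n}$, so the class vanishes unless its degree is zero. ∎

Let $I=I_{g,n}$ be the span of the push-forwards of tautological classes under the gluing maps. It is an ideal of the tautological ring, and the quotient is spanned by monomials in the $\psi$ and $\kappa$ classes [GP, Appendix A].

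**Lemma 2.** *Every tautological class of codimension at least $\max(1,2g-2)$ lies in $I$.*

This is a special case of the vanishing theorem in [FP]. The appendix gives a direct proof.

Give $y^{(k)}$ weight $2k+2$ in $\mathbb C[y,y',y'',\dots]$. We call a differential polynomial *universal* if it is the same for both theories.

**Proposition 3.** *For every tautological class $\gamma$ there is a universal $P$ of weight $2g-2+\sum|\alpha_i|$ such that $\int\gamma\,\Omega_{g,n}(\alpha)=P(f)$.*

*Proof.* We use induction on $3g-3+n$. If $\gamma\in I$, apply splitting and the induction hypothesis. The weights add correctly because the two insertions at a node have total degree 2.

By (A), we may assume that $\gamma$ has codimension
$$2g-2+\sum\big(1-|\alpha_i|/2\big)\ \ge\ 2g-2 .$$
By Lemma 2, only the case $\gamma=1$, $g\le1$ remains. Genus zero is covered by Lemma 1. In genus one all $\alpha_i$ must equal $p$, and the integral is $f^{(n-1)}$ by (B). ∎

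## 3. The differential equation

**Proposition 4.** *There is a universal polynomial $F$ such that $f'''=F(f,f',f'')$.*

*Proof.* Let $Z=\Omega_{2,3}(p,p,p)$. For a stable pointed curve of genus two, let $\bar z_i$ be the image of the $i$-th marking on the stable curve obtained by forgetting all markings. Let $\iota$ be the hyperelliptic involution of the universal curve over $\overline{\mathcal M}_2$.

**Step 1: $Z$ vanishes where markings collide.** Suppose $\bar z_i=\bar z_j$ with $i\neq j$. Then both markings lie on a connected subcurve of arithmetic genus zero. So the locus $Y\subset\overline{\mathcal M}_{2,3}$ where two of the $\bar z_i$ coincide is covered by gluing maps having a genus-zero vertex with at least two markings. By Lemma 1, $Z$ pulls back to zero under these finite maps. Hence $Z$ integrates to zero on every algebraic cycle supported on $Y$.

**Step 2: a determinant.** Let $\mathbb E$ be the Hodge bundle and $\lambda=c_1(\mathbb E)$. Let $K_i$ be the cotangent line, or its class, pulled back from $\overline{\mathcal M}_{2,1}$ by remembering only marking $i$. On $\overline{\mathcal M}_{2,2}$ consider the determinant of the evaluation map $\mathbb E\to K_1\oplus K_2$. On smooth curves it vanishes exactly when $z_2=\iota z_1$.

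Apart from the rational tail divisor, on which $\bar z_1=\bar z_2$, there are three boundary divisors.

- On irreducible nodal curves, the determinant is generically nonzero.
- On the divisor $S$ of two elliptic components with one marking each, it is also generically nonzero.
- On the divisor of two elliptic components with both markings on the same one, the differential supported on the other component vanishes at both markings. So the determinant vanishes there, to some order $m\ge1$.

The last divisor has class $\delta_1-S$, where $\delta_1$ is pulled back from $\overline{\mathcal M}_2$. Subtracting $m$ times this divisor from the zero divisor of the determinant leaves an effective divisor
$$H=U+K_2+mS,\qquad U=K_1-\lambda-m\delta_1,$$
on which $\bar z_2\in\{\bar z_1,\iota\bar z_1\}$.

Let $H_{1j}$ and $S_{1j}$ be the pull-backs of $H$ and $S$ to $\overline{\mathcal M}_{2,3}$ that remember markings $1$ and $j$. On $H_{12}\cap H_{13}$ the three points $\bar z_i$ lie in one orbit of $\iota$, so two of them coincide. Thus $H_{12}H_{13}$ is represented by a cycle supported on $Y$, and
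$$\int H_{12}H_{13}\,Z=0.$$

**Step 3: discard total derivatives.** Expand this product. The terms containing $U$, and the term $K_2K_3$, involve at most two markings, so each is pulled back from $\overline{\mathcal M}_{2,2}$. By (B) and Proposition 3, they contribute $P(f)'$ for a universal $P$ of weight 6. In the other terms we may replace $K_j$ by $\psi_j$, because the difference is supported on $Y$. Therefore
$$P(f)'+m\int(\psi_2S_{13}+\psi_3S_{12})Z+m^2\int S_{12}S_{13}Z=0.\tag{1}$$

Let $b_i\cong\overline{\mathcal M}_{1,2}\times\overline{\mathcal M}_{1,3}$ be the divisor of two genus-one parts that separates marking $i$ from the other two. Then $S_{1j}=b_1+b_j$, and
$$Z|_{b_i}=\Omega_{1,2}(p,p)\otimes\Omega_{1,3}(1,p,p)+\Omega_{1,2}(p,1)\otimes\Omega_{1,3}(p,p,p)+\cdots.$$
The omitted terms have odd degree on each factor and contribute nothing below. For $j\ne i$ we get
$$\int\psi_jb_iZ=f'^2,\qquad \int b_i^2Z=-2f'^2-ff'',\qquad \int b_ib_jZ=f'^2 .$$
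The first is the string equation. The second is the dilaton equation, since $b_i|_{b_i}$ is minus the sum of the two $\psi$ classes at the node. For the third, $b_i\cap b_j$ is the stratum of chains of genera $1,0,1$ with one marking on each part. By Lemma 1, the middle part must receive the unit at both nodes.

So (1) reads $P(f)'+4mf'^2+m^2(f'^2-ff'')=0$. Equivalently,
$$(4m+2m^2)f'^2=\big(m^2ff'-P(f)\big)'.$$
Since $m\ge1$, we obtain $f'^2=Q(f)'$ for a universal $Q$ of weight 6. Write $Q=a_1y''+a_2yy'+a_3y^3$. Then
$$a_1f'''=(1-a_2)f'^2-a_2ff''-3a_3f^2f'.$$
Whatever $a_2$ and $a_3$ are, the right side is a nonzero polynomial in $f,f',f''$. For $f=-E_2/24$ these three series are algebraically independent, since they generate $\mathbb C[E_2,E_4,E_6]$ by Ramanujan's identities (3) below. Hence $a_1\ne0$. ∎

This is Chazy's equation up to scaling, but we never need its coefficients.

## 4. The initial values

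**Proposition 5.** $f_{LG}(0)=f_{LG}'(0)=0$ *and* $f_{LG}''(0)=1/108$.

A 3-spin curve is a twisted curve with a line bundle $L$ and an isomorphism $L^3\cong\omega_{\log}$. A node is *broad* if $L$ has trivial monodromy there, and *narrow* otherwise. The insertions $1$ and $\phi$ correspond to monodromies $1/3$ and $2/3$. We use the following standard properties of Witten's 3-spin class; see [Po], [CLL, §§3–5] and [FJR, Theorem 4.1.8].

- **(W1)** On an open substack where $H^0(L)=0$, it equals $c_{\rm top}(R^1\pi_*L)$.
- **(W2)** On a boundary divisor with a narrow node, it is pulled back from the Witten class of the normalization (a product, if the node separates). On a divisor with a separating broad node, it vanishes.
- **(W3)** Adding a marking of monodromy $1/3$ pulls it back.
- **(W4)** For narrow insertions, the virtual class of $(x_1^3+x_2^3+x_3^3,\mu_3^3)$ is the product of the Witten classes of $L_1,L_2,L_3$. The class for the diagonal subgroup $\mu_3$ is its restriction to $L_1=L_2=L_3$.

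*Proof of Proposition 5.* On a smooth genus-one curve with $n$ insertions $\phi$, the bundle induced by $L$ on the coarse curve has degree $-n/3$. So the moduli spaces are empty for $n=1,2$, which gives the first two values.

Let $X\to\overline{\mathcal M}_{1,3}$ be the 3-spin moduli stack for $n=3$, and let $w\in A^1(X)_{\mathbb Q}$ be Witten's class. We pull classes back to $X$ without changing notation. The FJRW normalizing factor $3^{1-g}$ equals 1, so (W4) gives
$$f''_{LG}(0)=\int_Xw^3 .$$

**Step 1: three divisors.** We use the following parts of the pulled-back boundary $\delta$, each with the multiplicity it has in that pull-back.

- $N$ is the narrow part of $\delta_{\rm irr}$.
- $T$ is the sum of the three divisors $\delta_{0,\{i,j\}}$ with a two-pointed rational tail. Integrality of the degree on the tail forces the node to be broad.
- Over $\delta_{0,\{1,2,3\}}=\overline{\mathcal M}_{1,1}\times\overline{\mathcal M}_{0,4}$ the node is narrow, and $L$ induces a cube root of $\omega\cong\mathcal O$ on the genus-one part. Let $D$ be the connected component on which this root is trivial.

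The divisor $D$ is irreducible. It is disjoint from $N$, since a trivial root has no monodromy at a nonseparating node. Let $h$ be the point class of $\overline{\mathcal M}_{0,4}$. Then
$$N|_D=0,\qquad T|_D=3h,\qquad D|_D=-\lambda-h,\qquad \int_D\lambda h=\frac13\cdot\frac1{24}.$$
To see the factor $1/3$, note that the nine cube roots stay distinct over curves of compact type. Each counts with weight $1/|\mu_3|$, and $D$ selects one of them.

By (W2), $w|_T=0$. Also by (W2), $w|_D$ is a multiple of $h$, because the genus-one factor has codimension zero. On $N$ the normalization has genus zero and monodromies $(\frac23,\frac23,\frac23,\frac23,\frac13)$, so by (W2) and (W3), $w|_N$ is pulled back from a curve. Hence
$$wT=0,\qquad w^2D=0,\qquad w^2N=0.\tag{2}$$
We also have $\lambda^2=0$ and $\lambda N=0$, since $\delta_{\rm irr}=12\lambda$ is pulled back from $\overline{\mathcal M}_{1,1}$.

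**Step 2: the class $w$.** Suppose $L$ has a nonzero section. Its cube is a nonzero section of $\omega$ on the coarse curve that vanishes at all three markings. In genus one, a nonzero section of $\omega$ vanishes only on the rational tails. Each tail has at least two markings, so all three lie on one tail. The section then trivializes the root on the genus-one part. Thus $H^0(L)=0$ outside $D$, and (W1) gives
$$w=-c_1(R\pi_*L)+aD\qquad\text{for some }a\in\mathbb Q .$$

In Chiodo's formula [Ch] for $c_1(R\pi_*L)$, the class $\kappa_1$ has coefficient $B_2(1/3)/2$, and each $\psi_i$ has coefficient $-B_2(2/3)/2$. The part of $\delta$ with monodromy $\pm t$ has coefficient $B_2(t)/2$. Here $B_2(0)=1/6$ and $B_2(1/3)=B_2(2/3)=-1/18$. With Mumford's formula $\kappa_1-\sum\psi_i+\delta=12\lambda$, this gives
$$c_1(R\pi_*L)=-\frac{12\lambda}{36}+\frac{(\delta_{\rm irr}-N)+T}{9}=\lambda+\frac{T-N}9 .$$
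Restricting to $D$ gives $w|_D=-\lambda-h/3-a(\lambda+h)$. This is a multiple of $h$, so $a=-1$. Therefore
$$w=-\lambda+\frac{N-T}9-D,\qquad w|_D=\frac23h .$$

**Step 3: the integral.** Substitute this expression for one factor $w$ at a time, using (2) and $\lambda^2=\lambda N=0$:
$$\int_Xw^3=-\int_X\lambda w^2=\int_D\lambda w=\frac23\cdot\frac1{72}=\frac1{108}.\qquad∎$$

## 5. Proof of the theorem

Ramanujan's identities [Za] are
$$E_2'=\frac{E_2^2-E_4}{12},\qquad E_4'=\frac{E_2E_4-E_6}3,\qquad E_6'=\frac{E_2E_6-E_4^2}2.\tag{3}$$
Write $\partial=(2\pi i)^{-1}d/d\tau$. The definitions in §1 give
$$d/ds=u\partial,\qquad \partial u=2uv,\qquad \partial v=-v^2 .$$
Substitution shows that $\mathscr C(E_2),\mathscr C(E_4),\mathscr C(E_6)$ also satisfy (3). So $\mathscr C$ commutes with differentiation.

The point $\tau_*=1/(1-\zeta)$ is $SL_2(\mathbb Z)$-equivalent to $\zeta$, so it is an elliptic point of order three. The functions $E_2-3/(\pi\operatorname{Im}\tau)$ and $E_4$ transform with weights 2 and 4, and therefore vanish at $\tau_*$. Since $E_4^3-E_6^2$ has no zeros, $E_6(\tau_*)\neq0$. By the choice of $c$,
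$$\big(\mathscr C(E_2),\mathscr C(E_4),\mathscr C(E_6)\big)\big|_{s=0}=(0,0,-8).$$

Put $\tilde f=\mathscr C(f_{GW})=-\mathscr C(E_2)/24$. By (3),
$$\tilde f(0)=\tilde f'(0)=0,\qquad \tilde f''(0)=-\frac1{24}\cdot\frac{-8}{36}=\frac1{108}.$$
By Propositions 4 and 5, $\tilde f$ and $f_{LG}$ solve the same equation $y'''=F(y,y',y'')$ with the same three initial values. So they are equal as power series. With $P$ as in Proposition 3, the series $\int\gamma\,\Omega^{GW}_{g,n}(\alpha)=P(f_{GW})$ is quasi-modular, and
$$\mathscr C\big(P(f_{GW})\big)=P(\tilde f)=P(f_{LG})=\int\gamma\,\Omega^{LG}_{g,n}(\alpha).\qquad∎$$

## Appendix. Proof of Lemma 2

This is a shortened variant of an argument in [CGJZ]. The relation it starts from is a rank vanishing, as in [CJ].

**Monomials in $\psi$ of codimension at least $g+1$, for large $n$.** Take positive integers $a_1,\dots,a_n$ with sum $r$, and put $t_i=a_i/r$. Consider the moduli stack of $r$-th roots $L$ of $\mathcal O(-\sum a_iz_i)$. The $r$-th power of a section of $L$ is a constant that vanishes at the markings, so $H^0(L)=0$. Hence $R^1\pi_*L$ is a vector bundle of rank $g$.

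By Chiodo's formula, in the form [JPPZ, Corollary 4], the push-forward of its total Chern class to $\overline{\mathcal M}_{g,n}$ is congruent modulo $I$ to
$$r^{2g-1}\exp\sum_{k\ge1}\frac{(-1)^k}{k(k+1)}\Big(B_{k+1}(0)\kappa_k-\sum_iB_{k+1}(t_i)\psi_i^k\Big).$$
The codimension $g+1$ part of the exponential is a polynomial in $t$. It vanishes modulo $I$ at all positive rational points of the hyperplane $\sum t_i=1$, and hence on the whole hyperplane. Its part of top degree $2g+2$ in $t$ therefore vanishes on $\sum t_i=0$. This says that
$$\Big(\sum t_i^2\psi_i\Big)^{g+1}\in I\qquad\text{whenever }\sum t_i=0 .$$
The left side is even in each $t_i$, so it vanishes modulo $I$ on all $2^{n-1}$ hyperplanes $\sum\pm t_i=0$. If $2^{n-1}>2g+2$, it vanishes identically modulo $I$. Its coefficients are positive multiples of the $\psi$ monomials of codimension $g+1$. So these monomials, and their multiples, lie in $I$.

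**All monomials of codimension at least $g+1$.** Let $\Phi(\gamma)=\pi_*(\psi_{n+1}\gamma)$. This map sends $I_{g,n+1}$ into $I_{g,n}$. Indeed, the only boundary divisors that dominate $\overline{\mathcal M}_{g,n}$ are the $\delta_{0,\{i,n+1\}}$, and $\psi_{n+1}$ vanishes on them. For a monomial $M$ we have
$$\Phi(\pi^*M)=(2g-2+n)M,\qquad \Phi(\psi_{n+1}^k\pi^*M)=\kappa_kM .$$
Modulo $I$, we have $\pi^*\psi_i=\psi_i$ and $\pi^*\kappa_j=\kappa_j-\psi_{n+1}^j$. The first identity extends the result on $\psi$ monomials to all $n$, by descending induction. The second extends it to all monomials, by induction on the number of $\kappa$ factors.

**The remaining cases.** These are codimension $g$ for $g=1,2$. All divisor classes on the domains of the gluing maps are tautological in cohomology [AC]. By excision, it therefore suffices to show that the monomials vanish in the rational Chow ring of the open part $\mathcal M_{g,n}$. There $\lambda=0$ for $g\le2$, so $\kappa_1=\sum\psi_i$.

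For $g=1$ we have $\psi_i=\lambda=0$.

For $g=2$ we have $c_2(\mathbb E)=\lambda^2/2=0$. Since $\mathbb E$ surjects onto the canonical line bundle $K$ of the universal curve, $K^2=0$. Hence $\psi_i^2=0$ and $\kappa_2=\pi_*K^3+\sum\psi_i^2=0$. Finally, for $i\ne j$ the Wronskian divisor $\{z_i=\iota z_i\}$ has class $3\psi_i$, and the determinant divisor $\{z_j=\iota z_i\}$ has class $\psi_i+\psi_j$. They are disjoint because $z_i\neq z_j$. So $\psi_i\psi_j=0$. ∎
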